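# Collapse threshold of a number-imbalanced Bose-Bose mixture with attractive interspecies interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where a trapped condensate collapses when it is attracted to a second, host condensate. Within coupled Gross-Pitaevskii theory we prove that, for any excess of host atoms, the critical scattering length lies below its uniform-gas value by an amount of order $\ell/N_1$. Here $\ell$ is the oscillator length and $N_1$ the minority atom number. When the excess atoms form a Thomas-Fermi cloud, we obtain the asymptotically exact shift, uniformly in the imbalance. The mediated-interaction and density-locked approximations emerge as its two end points. For a light host we find a third regime, in which the shift scales as $N_1^{-2/3}$. For Cs-Yb, a Gaussian evaluation of our result gives a threshold of $50.7\,a_0$, or $51.2\,a_0$ after correcting for the single-species bias of that ansatz. The published numerical value is $51.25\,a_0$.

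---

Attraction between two Bose-Einstein condensates can destabilize a mixture whose components are separately stable. In a uniform gas this happens when $\delta g=g_{12}+\sqrt{g_{11}g_{22}}$ turns negative. In a trap, zero-point motion should postpone the collapse, as it does for one species [1]. Wilson *et al.* [2] observed Yb-mediated collapse of a Cs condensate and located the mean-field threshold numerically at $a_{\rm Cs}=51.25\,a_0$. Neither of their analytic estimates reproduces this value: $\delta g=0$ gave $54.3\,a_0$, and a Gaussian ansatz for the mixture gave $-1.75\,a_0$. Two single-component reductions are in common use. One treats the host as a weakly perturbed bath that mediates a contact interaction [3,4]. The other locks the two densities together [5], an assumption that has been examined numerically for quantum droplets [6,7]. For a uniform repulsive bath with nearly equal couplings, Bakkali-Hassani *et al.* [8] derived an effective equation that retains the quantum pressure of the bath. On the rigorous side, Noris *et al.* [9] constructed stable trapped states for small atom numbers, and for all atom numbers when $g_{12}^2<g_{11}g_{22}$. None of these works determines the threshold of a large imbalanced mixture.

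In this Letter we derive that threshold for unequal masses and unequal, arbitrarily oriented harmonic traps. Our reduced energy is the attractive, heteronuclear counterpart of the one underlying Ref. [8]. We prove that it fixes the collapse point of the full mixture, bound that point without any asymptotic assumption, and find its scaling for all mass ratios. Proofs are given in the Supplemental Materials (SM).

We consider a minority species 1 and a host species 2 in traps $V_1$ and $V_2$ with a common center. The couplings are $g_{ij}=2\pi\hbar^2a_{ij}(m_i+m_j)/(m_im_j)$, with $a_{22}>0$ and $a_{12}<0$, and $a_{11}$ is tunable. With $r=|g_{12}|/g_{22}$, the interaction energy density is

$$
\frac{g_{22}}2(n_2-rn_1)^2-\frac{2\pi\hbar^2}{m_1}(a_*-a_{11})\,n_1^2,\qquad a_*=\frac{(m_1+m_2)^2a_{12}^2}{4m_1m_2a_{22}}. \tag{1}
$$

Thus $\delta g=0$ at $a_{11}=a_*$. We assume that the host is in excess, $N_2>rN_1$.

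We choose a reference frequency $\omega$, measure lengths in $\ell=\sqrt{\hbar/m_1\omega}$, and write $n_1=N_1u^2/\ell^3$ and $n_2=rN_1v^2/\ell^3$. In units of $N_1\hbar\omega$, the Gross-Pitaevskii (GP) energy is

$$
E=\int\Big[\tfrac12|\nabla u|^2+Vu^2+\tfrac\theta2|\nabla v|^2+Uv^2+\tfrac\lambda2(v^2-u^2)^2-\tfrac\gamma2u^4\Big]. \tag{2}
$$

The normalizations are $\int u^2=1$ and $\int v^2=N_2/rN_1\equiv1+M$. The potentials are $V=V_1/\hbar\omega$ and $U=rV_2/\hbar\omega$, and

$$
\theta=\frac{rm_1}{m_2},\qquad \lambda=\frac{r^2g_{22}N_1}{\hbar\omega\ell^3},\qquad \gamma=\frac{4\pi N_1(a_*-a_{11})}{\ell}.
$$

On their own, the $N_2-rN_1$ excess atoms have a GP ground state $w>0$ with energy $E_{\rm ex}$, satisfying

$$
-\tfrac\theta2\nabla^2w+Uw+\lambda w^3=\mu w,\qquad \int w^2=M. \tag{3}
$$

Their physical chemical potential is $g_{22}n_0\equiv\hbar\omega\mu/r$, which defines the density $n_0$. The imbalance enters through

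$$
h=\frac\mu\lambda=\frac{n_0\ell^3}{rN_1}.
$$

This compares the background host density with the bulge that the minority atoms raise in it.

For $\gamma>0$ the energy is unbounded below, so the threshold marks the loss of metastability. Let $\rho=u^2$, and let $F[\rho]$ be the minimum of $E-E_{\rm ex}$ over the host at $\gamma=0$. We follow the collapse along the coordinate $s=\int\rho^2$, using a constrained problem similar in spirit to that of Ref. [9]:

$$
e(s)=\min\Big\{F[\rho]:\int\rho^2\ge s\Big\},\qquad \gamma_c=2\sup_{s'>s\ge0}\frac{e(s')-e(s)}{s'-s}. \tag{4}
$$

For $0<\gamma<\gamma_c$ there is a metastable state, protected by an energy barrier that the GP dynamics cannot cross. For $\gamma>\gamma_c$ the function $e(s)-\gamma s/2$ decreases strictly, and no barrier in $s$ remains. If the stationary states form one branch with a single turning point, $\gamma_c$ is that turning point. The critical scattering length is

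$$
a_c=a_*-\frac{\gamma_c\,\ell}{4\pi N_1}.
$$

Our main result expresses $\gamma_c$ through the single-component functional

$$
F_h[\rho]=\int\Big[\frac12\Big(1+\frac{\theta\rho}{h+\rho}\Big)|\nabla\sqrt\rho|^2+W\rho\Big],\qquad W=V+U\equiv\tfrac12\sum_i\Omega_i^2x_i^2. \tag{5}
$$

The fraction $\rho/(h+\rho)$ is read as 1 for $h=0$ and as 0 for $h=\infty$. Let $\Gamma(h)$ be the threshold obtained by using $F_h$ in Eq. (4).

**Theorem 1.** *Fix $\theta$, $V$ and $U$.*

*(a) There is a constant $C$ such that, for all $\lambda>0$ and $M>0$,*

$$
\frac{\|Q\|_2^2}{\sqrt{8\varepsilon_0}}\le\gamma_c\le C,\qquad \varepsilon_0=\tfrac12\sqrt{1+\theta}\,\sum_i\Omega_i. \tag{6}
$$

*Here $Q$ is the positive radial solution of $-\nabla^2Q+Q=Q^3$, with $\|Q\|_2^2\approx18.9$.*

*(b) In the Thomas-Fermi limit of the excess atoms,*

$$
\lim_{\mu\to\infty}\ \sup_{h>0}\,|\gamma_c-\Gamma(h)|=0. \tag{7}
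$$

*The function $\Gamma$ is continuous on $[0,\infty]$, and $\Gamma(0)=(1+\theta)^{5/4}\,\Gamma(\infty)$.*

*(c) Let $\mu\to\infty$ with $h$ converging in $[0,\infty]$ and $\gamma\ge0$ fixed. The minority densities of any sequence of positive stationary states with bounded $s$ have a subsequence converging to a stationary state of $F_h-\frac\gamma2\int\rho^2$.*

Equation (5) has a simple origin. A stiff host keeps $n_2-rn_1$ equal to the density of the excess atoms, so it acquires a bulge $rn_1$. The bulge feels the host trap and also costs kinetic energy.

For $h\to\infty$ this cost vanishes, and $\Gamma(\infty)$ is the ordinary single-species threshold in the trap $W$. This is the mediated-interaction picture. For $h\to0$ the bulge is the entire local host density, and the locked picture is recovered. In between, the effective mass depends on density. Part (c) shows that the reduction misses no positive stationary state of bounded concentration, whether or not it solves Eq. (4).

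The intermediate regime is more than an interpolation when the host is light. We write $X\asymp Y$ when $X/Y$ lies between two positive constants that depend only on $W$.

**Theorem 2.** *For all $\theta>0$ and $h\in[0,\infty]$,*

$$
\Gamma(h)\asymp1+\frac{\theta}{h^{1/3}+\theta^{-1/4}}. \tag{8}
$$

For $\theta\gg1$ and $\theta^{-3/4}\ll h\ll\theta^3$, Eq. (8) gives

$$
a_*-a_c\asymp\frac{m_1}{m_2}\,\frac{r^{4/3}}{n_0^{1/3}N_1^{2/3}}. \tag{9}
$$

The oscillator length has dropped out, and the usual $1/N_1$ law is replaced by $N_1^{-2/3}$. Here the quantum pressure of the host resists compression until the bulge becomes comparable to $n_0$. Both standard reductions then fail by an arbitrarily large factor. This regime could be sought with heavy atoms in a Li or Na host.

We now turn to the Cs-Yb mixture of Ref. [2], with $N_1=4\times10^3$, $N_2=5\times10^4$, $a_{12}=-75\,a_0$ and $a_{22}=105\,a_0$. These inputs, which Ref. [2] specifies for its simulations, give $a_*=54.55\,a_0$, slightly above the $54.3\,a_0$ quoted there. They also give $\theta=0.630$ and $h=0.0295$ for $\omega=2\pi\times100$ Hz. Equation (6) proves that $a_c<53.3\,a_0$ for every Yb number above $rN_1\approx3.3\times10^3$.

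To estimate $\Gamma$, we apply a Gaussian ansatz to Eq. (5), which yields a closed formula (SM). Reference [2] reports that for Cs alone this ansatz gives a shift of $2.48\,a_0$, against a numerical $2.15\,a_0$. The last column below rescales our shifts by that ratio. This correction is empirical and is not part of the theorems.

| Description | $a_c$, Gaussian | $a_c$, rescaled |
|---|---|---|
| Mediated interaction, $h=\infty$ | $52.3\,a_0$ | $52.6\,a_0$ |
| Locked densities, $h=0$ | $50.5\,a_0$ | $51.0\,a_0$ |
| Eq. (5), $h=0.0295$ | $50.7\,a_0$ | $51.2\,a_0$ |

The result is close to the coupled-GP value of $51.25\,a_0$, although $\mu\approx4.9$ is only moderately large. The kinetic energy of the Yb bulge supplies about 40% of the shift.

Our results concern GP theory, the model used in Ref. [2]. At the Gaussian threshold the peak Cs density is about $5\times10^{15}\,{\rm cm}^{-3}$. The equal-mass Lee-Huang-Yang energy [5], relative to $g_{11}n_1^2/2$, is then roughly

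$$
\frac{128}{15\sqrt\pi}\,(1+1/r)^{5/2}\sqrt{n_1a_{11}^3}\approx0.3 .
$$

This exceeds $(a_*-a_c)/a_*\approx0.06$. The estimate supports the suggestion in Ref. [2] that quantum fluctuations broaden the observed loss feature. At fixed GP parameters this correction falls as $1/N_1$.

In conclusion, we have obtained the mean-field collapse threshold of a trapped attractive mixture for arbitrary host excess. It is bounded uniformly in the host number, and is given exactly by a single-component problem in the Thomas-Fermi limit. The result accounts analytically for the numerical Cs-Yb threshold and predicts a new scaling law for light hosts. A convergence rate in Eq. (7), the inclusion of quantum fluctuations, and the dipole dynamics of Ref. [2] are left open.

---

# Supplemental Materials

Here we prove Theorems 1 and 2 and give the calculation behind the Cs-Yb estimate. Minority densities $\rho=u^2$ are normalized to one, and $c,C$ denote positive constants that may change from line to line. We set

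$$
H[\rho]=\int\big(\tfrac12|\nabla u|^2+V\rho\big).
$$

We use four standard facts.

- Sets on which $H$ is bounded are relatively compact for $\rho$ in $L^2$.
- Equation (3) has a unique positive ground state for each $M>0$ [11].
- The sharp Gagliardo-Nirenberg inequality [10] reads $\int f^4\le C_{\rm GN}\|\nabla f\|_2^3\|f\|_2$, with $C_{\rm GN}=4/(3\sqrt3\|Q\|_2^2)$.
- Splitting $\int\rho$ at a radius and optimizing gives $\int|x|^2\rho\ge c\,(\int\rho^2)^{-2/3}$.

## I. Elimination of the Host

### A. Exact energy splitting

Let $\sigma=w^2$ and $Y=\mu-\lambda\sigma$. At the maximum of $w$, Eq. (3) gives $\lambda w^2\le\mu$, so $Y\ge0$ everywhere. Integration by parts gives, for any $f$ of finite energy,

$$
\frac\theta2\int|\nabla f-f\nabla\ln w|^2=\int\Big[\frac\theta2|\nabla f|^2+(U-Y)f^2\Big]. \tag{S1}
$$

We apply this to $f=v$, in the manner of the splitting in Ref. [12]. Using $E_{\rm ex}=\mu M-\frac\lambda2\int\sigma^2$ and completing the square, we obtain the identity

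$$
F[\rho]=H[\rho]+\int Y\rho+\min_v\int\Big[\frac\theta2|\nabla v-v\nabla\ln w|^2+\frac\lambda2(v^2-\sigma-\rho)^2\Big]. \tag{S2}
$$

Every term is nonnegative. The trial state $v^2=\sigma+\rho$ has the correct norm and obeys $\nabla v-v\nabla\ln w=(u/v)(\nabla u-u\nabla\ln w)$. Hence

$$
F[\rho]\le H[\rho]+\int Y\rho+\frac\theta2\int\frac{\rho}{\sigma+\rho}\,|\nabla u-u\nabla\ln w|^2. \tag{S3}
$$

Bounding the fraction by one and using Eq. (S1) with $f=u$ gives

$$
H\le F\le F_0\le KH. \tag{S4}
$$

Here $F_0$ is Eq. (5) at $h=0$, and $K$ depends only on $\theta,V,U$. The same inequalities hold with $F_h$ in place of $F$.

The expression $|\nabla\rho|^2/\rho$ is jointly convex in $(\rho,\nabla\rho)$. At $\gamma=0$, Eq. (2) is therefore convex in $(u^2,v^2)$, and so $F$ is convex. The functional $F_h$ is also convex, because its $\theta$ term equals $\frac\theta8\int|\nabla\rho|^2/(h+\rho)$. Both functionals are lower semicontinuous in $L^2$, by weak lower semicontinuity of the gradient terms. All minima used below are thus attained.

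### B. Thomas-Fermi limit of the excess atoms

Write $w=\sqrt h\,\varphi$. Then $Y=\mu(1-\varphi^2)$ and

$$
\mathcal L[\varphi]\equiv-\frac\theta2\frac{\nabla^2\varphi}{\varphi}+U+\mu\varphi^2-\mu=0 .
$$

This equation does not contain $h$. We show that, as $\mu\to\infty$,

$$
Y\to U,\qquad \varphi\to1,\qquad \nabla\ln w\to0\qquad\text{uniformly on bounded sets.} \tag{S5}
$$

We use a comparison principle. If $\mathcal L[\varphi_1]\le0\le\mathcal L[\varphi_2]$, then $\varphi_1/\varphi_2$ cannot have a maximum greater than one. At such a point $\nabla^2\varphi_1/\varphi_1\le\nabla^2\varphi_2/\varphi_2$, which would imply $\mathcal L[\varphi_1]>\mathcal L[\varphi_2]$.

For an upper barrier take $\varphi_+=e^{-t/2}$, with $t=U/\mu$. Let $q$ be the largest eigenvalue of the Hessian of $U$. Then $\nabla^2U\ge q$ and $|\nabla U|^2\le2qU$, so

$$
\mathcal L[\varphi_+]\ge\frac{\theta q}{4\mu}(1-t)+\mu(t-1+e^{-t}).
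$$

This is nonnegative when $\mu^2\ge\theta q/4$. The function $\varphi$ is a subsolution of the linear oscillator equation, so it decays as a Gaussian whose exponent is independent of $\mu$. For large $\mu$, the ratio $\varphi/\varphi_+$ therefore vanishes at infinity, and $\varphi\le\varphi_+$.

For a lower barrier take $\varphi_-=\sqrt{\mu'/\mu}\;p(t)$, now with $t=U/\mu'$ and

$$
p(t)=(1-t)_+^2\,(1+3t/2).
$$

On $[0,1]$ we have $p^2\le1-t$, because $3\ln(1-t)+2\ln(1+3t/2)\le0$. The quantity

$$
\mu'\nabla^2p=p''\,|\nabla U|^2/\mu'+p'\,\nabla^2U
$$

is bounded for $t\le1$, uniformly in $\mu'$. It is positive near $t=1$, since $p'(1)=0$, $p''(1)=5$ and $|\nabla U|^2\ge cU$. Away from $t=1$, $p$ is bounded below. Thus $-\nabla^2p/p\le C/\mu'$, and

$$
\mathcal L[\varphi_-]\le C/\mu'+\mu'-\mu .
$$

Choosing $\mu'=\mu-C'/\mu$ with $C'$ large makes this negative, so $\varphi\ge\varphi_-$.

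Since $p^2=1-t+O(t^2)$, the two barriers give $|Y-U|\le C(1+U^2)/\mu$. Hence $\varphi\to1$ and $\nabla^2\varphi=(2/\theta)(U-Y)\varphi\to0$ locally uniformly. The interior gradient estimate for Poisson's equation then gives $\nabla\varphi\to0$, which proves Eq. (S5).

### C. Convergence of the energies

Consider any sequence with $\mu_j\to\infty$ and $h_j\to h\in[0,\infty]$, and denote the corresponding functionals by $F^j$. We establish the two bounds of Γ-convergence [13]:

$$
\limsup_jF^j[u^2]\le F_h[u^2]\quad\text{for Lipschitz, compactly supported }u, \tag{S6}
$$

$$
\liminf_jF^j[\rho_j]\ge F_h[\rho]\quad\text{whenever }\rho_j\to\rho\text{ in }L^2. \tag{S7}
$$

Equation (S6) follows from Eqs. (S3) and (S5) by dominated convergence. Such functions $u$ are dense in the norm defined by $H$, and $F_h$ is continuous in that norm.

For Eq. (S7) we may assume that $F^j[\rho_j]$ is bounded. We restrict the last two terms of Eq. (S2) to a ball $B$, which can only decrease them. The term $H$ is lower semicontinuous, and $\int_BY_j\rho_j\to\int_BU\rho$. For $h=\infty$ this suffices.

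For $h<\infty$ we have $\lambda_j=\mu_j/h_j\to\infty$. The optimal hosts therefore satisfy $v_j^2\to h+\rho$ in $L^2(B)$, and hence $v_j\to\sqrt{h+\rho}$ in $L^2(B)$. By Eq. (S5), $v_j\nabla\ln w_j\to0$ in $L^2(B)$. Weak lower semicontinuity then gives

$$
\liminf_j\int_B|\nabla v_j-v_j\nabla\ln w_j|^2\ge\int_B|\nabla\sqrt{h+\rho}|^2=\int_B\frac{\rho}{h+\rho}|\nabla u|^2 .
$$

Letting $B$ grow proves Eq. (S7).

## II. Collapse Threshold

Convergence of the energies does not by itself control the slope in Eq. (4). We obtain that control from convexity.

### A. Energy barrier

Let $\rho_0$ minimize $F$, and put $s_0=\int\rho_0^2$. Then $e$ is nondecreasing, and is constant on $[0,s_0]$. We call $\rho$ *optimal* if $F[\rho]=e(\int\rho^2)$. An optimal density exists for every $s\ge s_0$, because mixing a minimizer of Eq. (4) with $\rho_0$ brings $\int\rho^2$ down to $s$ without raising $F$.

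If $0<\gamma<\gamma_c$, there are $s<s'$ with

$$
e(s)-\gamma s/2<e(s')-\gamma s'/2 .
$$

In particular $s'>s_0$. Every state with $\int\rho^2=s'$, complex ones included, has $E-E_{\rm ex}$ at least equal to the right-hand side. The optimal state at $\max(s,s_0)$ has lower energy. The minimum of $E$ over $\int\rho^2\le s'$ is therefore interior, and is a local minimum of $E$.

By energy conservation, a solution that starts inside this region and below the barrier never reaches $s'$. Its kinetic energy stays bounded, so it cannot collapse. For $\gamma>\gamma_c$, the strict decrease of $e(s)-\gamma s/2$ is immediate from Eq. (4).

### B. Slope of the minimum energy

For an optimal $\rho$ with $\int\rho^2=s$, define

$$
k(\rho)=\inf_{\rho'}\frac{F[\rho']-F[\rho]}{\int\rho(\rho'-\rho)}, \tag{S8}
$$

where the infimum is over densities with positive denominator. Such densities have $\int\rho'^2>s$, so $k\ge0$. They exist by Eq. (S11) below.

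Let $\alpha$ and $\beta$ be the numerator and denominator for one choice of $\rho'$. The density $(1-t)\rho+t\rho'$ has squared norm at least $s+2t\beta$. By convexity,

$$
e(s+2t\beta)\le e(s)+t\alpha,\qquad 0\le t\le1 .
$$

Thus $e$ is right-continuous, with upper right derivative at most $k(\rho)/2$. It is left-continuous by compactness and lower semicontinuity. Consequently

$$
\gamma_c\le\sup\{k(\rho):\rho\text{ optimal},\ \textstyle\int\rho^2\ge s_0\}. \tag{S9}
$$

The same argument applies to $F_h$, whose slope (S8) we denote by $k_h$.

For $F_h$ we also need a converse. Let $\rho$ be optimal. Choose a smooth $\eta$, constant outside a ball, with $\int\rho\eta=0$ and $\beta=\int\rho^2\eta>0$. This is possible because an $H^1$ function cannot take only the values $0$ and $\sqrt s$.

Along $\rho_t=\rho(1+t\eta)$, the energy $F_h$ is differentiable at $t=0$, with some derivative $\alpha$. Taking $t\downarrow0$ in Eq. (S8) gives $k_h\le\alpha/\beta$. For $t<0$ we have

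$$
e\big(s+2t\beta+O(t^2)\big)\le e(s)+t\alpha+o(t),
$$

so Eq. (4) gives $\Gamma(h)\ge\alpha/\beta$. Hence

$$
k_h(\rho)\le\Gamma(h)\quad\text{for every optimal }\rho. \tag{S10}
$$

### C. Bounds for arbitrary host number

We first prove an auxiliary estimate. Suppose that $\int u^2=1$, $\int u^4=s$ and $\int_{u^2>s/4}|\nabla u|^2\le Bs^{2/3}$. Then $\tilde u=(u-\sqrt s)_+$ satisfies

$$
\int\tilde u^2\ge c,\qquad J\equiv\int(u^2-s)\,\tilde u^2\ge cs, \tag{S11}
$$

where $c$ depends only on $B$.

To see this, set $s=1$ by a dilation. The set $\{u>1/2\}$ has volume at most 4. Sobolev's inequality for $(u-\frac12)_+$ therefore gives $\int_{u>1/2}u^6\le C$. Since $\int_{u^2>1/2}u^4\ge1/2$, Hölder's inequality shows that $\{u^2>1/2\}$ has volume at least $c$.

Because $\int u^2=\int u^4$, we may define

$$
D=\int u^2(1-u^2)_+=\int u^2(u^2-1)_+ .
$$

Following Ref. [14], let $G(t)=\int_{1/2}^t\tau(1-\tau^2)_+^{1/2}\,d\tau$ for $t>1/2$, and $G=0$ otherwise. The $L^1$ Sobolev and Cauchy-Schwarz inequalities give

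$$
c\le\|G(u)\|_{3/2}\le C\int|\nabla G(u)|\le C\sqrt{BD}.
$$

Thus $D\ge c$. On the other hand, $D\le2\int u^3\tilde u\le C\|\tilde u\|_2$, which proves the first bound. The support of $\tilde u$ has volume at most one, so $J\ge\int\tilde u^3\ge\|\tilde u\|_2^3$. This proves the second.

We now prove Theorem 1(a). By Eq. (S4), $e(0)\le\varepsilon_0$, the ground-state energy of $F_0$. Also $e(s)\ge\frac12(s/C_{\rm GN})^{2/3}$. At $s'=C_{\rm GN}(6\varepsilon_0)^{3/2}$ this gives $e(s')\ge3\varepsilon_0$. Hence $\gamma_c\ge4\varepsilon_0/s'$, which is the lower bound in Eq. (6).

For the upper bound, $\int V\rho_0\le\varepsilon_0$ implies $s_0\ge c$. A Gaussian trial state then gives $e(s)\le Cs^{2/3}$ for $s\ge s_0$. Optimal densities therefore satisfy the hypothesis of Eq. (S11), with $B$ independent of $\lambda$ and $M$.

Insert $\rho'=\tilde u^2/\|\tilde u\|_2^2$ in Eq. (S8). The denominator is $J/\|\tilde u\|_2^2$, and the numerator is at most $KH[\rho]/\|\tilde u\|_2^2$. Thus

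$$
k(\rho)\le\frac{Ke(s)}{J}\le Cs^{-1/3}. \tag{S12}
$$

Together with Eq. (S9) and $s_0\ge c$, this gives $\gamma_c\le C$.

### D. Asymptotically exact threshold

Take a sequence as in Sec. I C. Let $e_j$ and $e_h$ be the functions (4) for $F^j$ and $F_h$. If $s_j\to s$, then

$$
e_j(s_j)\to e_h(s). \tag{S13}
$$

The lower bound follows from compactness and Eq. (S7). The upper bound follows from Eq. (S6), applied to an approximate minimizer at a level slightly above $s$, and from the continuity of $e_h$. Each difference quotient in Eq. (4) converges, so $\liminf\gamma_c^j\ge\Gamma(h)$.

For the reverse inequality, use Eq. (S9) to choose optimal $\rho_j$ with $k_j(\rho_j)\ge\gamma_c^j-1/j$. The lower bound in Eq. (6), combined with Eq. (S12), keeps $s_j=\int\rho_j^2$ bounded. Any subsequence therefore has a further subsequence with $\rho_j\to\rho$ in $L^2$. By Eqs. (S7) and (S13), $\rho$ is optimal for $F_h$, and $F^j[\rho_j]\to F_h[\rho]$.

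Fix $\rho'$ as in Eq. (S6), with $\int\rho(\rho'-\rho)>0$. Then

$$
\limsup_jk_j(\rho_j)\le\frac{F_h[\rho']-F_h[\rho]}{\int\rho(\rho'-\rho)} .
$$

Taking the infimum over this dense set of $\rho'$ and using Eq. (S10) gives

$$
\limsup_j\gamma_c^j\le k_h(\rho)\le\Gamma(h).
$$

Thus $\gamma_c^j\to\Gamma(h)$ along every such sequence. Since $\mu$ and $h$ can be chosen independently, a diagonal argument shows that $\Gamma$ is continuous on $[0,\infty]$. Compactness of this interval then gives Eq. (7).

The dilation $x=(1+\theta)^{1/4}y$ turns $F_0$ into $(1+\theta)^{1/2}F_\infty$, and turns $s$ into $(1+\theta)^{-3/4}s$. Hence $\Gamma(0)=(1+\theta)^{5/4}\Gamma(\infty)$, which completes part (b).

For part (c), let $\rho$ be the minority density of a positive stationary state. Replace $-\frac\gamma2\int\rho'^2$ in the energy by $-\gamma\int\rho\rho'$. The resulting functional is convex in the two densities, and the state is a critical point of it, hence a minimizer. Therefore

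$$
F[\rho']-F[\rho]\ge\gamma\int\rho(\rho'-\rho)\quad\text{for all }\rho'.
$$

If $\int\rho^2$ is bounded along the sequence, this inequality bounds $F[\rho]$, so a subsequence converges in $L^2$. By Eqs. (S6) and (S7), the inequality passes to the limit with $F_h$ in place of $F$. Taking $\rho'=\rho(1+t\eta)$ with both signs of $t$ shows that the limit is stationary. ∎

### E. Dependence on the mass ratio

We now prove Theorem 2. In this subsection $e$ and $s_0$ refer to $F_h$, and constants depend only on $W$. Define

$$
T(s)=s^{2/3}\Big(1+\frac{\theta s}{h+s}\Big).
$$

For $L\ge1$ it satisfies $L^{2/3}\le T(Ls)/T(s)\le L^{5/3}$. For a density with $\int\rho^2=s$, Eq. (5) gives

$$
F_h[\rho]\ge\frac{T(s)}{8s^{2/3}}\int_{\rho>s/4}|\nabla u|^2+cs^{-2/3}. \tag{S14}
$$

The function $(u-\sqrt s/2)_+$ has $L^2$ norm at most one. Its fourth power integrates to at least $cs$, because $\int_{\rho>s/2}\rho^2\ge s/2$. By the Gagliardo-Nirenberg inequality, the integral in Eq. (S14) is at least $cs^{2/3}$. Hence $F_h\ge c\,[T(s)+s^{-2/3}]$, and a Gaussian attains this bound up to a constant.

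Let $s_*\le1$ solve $T(s_*)=s_*^{-2/3}$. Then $e(0)\le Cs_*^{-2/3}$, so $s_0\ge cs_*$. It follows that $e(s)\asymp T(s)$ for $s\ge\min(s_0,s_*)$. For a sufficiently large constant $L$, we obtain $e(Ls)-e(s)\ge cT(s)$ whenever $s\ge s_*$. This bounds $\Gamma$ from below by $c\,T(s)/s$.

Conversely, Eq. (S14) shows that optimal densities with $s\ge s_0$ satisfy the hypothesis of Eq. (S11), with $B$ depending only on $W$. The trial density of Sec. II C obeys $F_h[\rho']\le F_h[\rho]/\|\tilde u\|_2^4$. Hence $k_h(\rho)\le CT(s)/s$. With Eq. (S9),

$$
\Gamma(h)\asymp\sup_{s\ge s_*}\Big[s^{-1/3}+\frac{\theta s^{2/3}}{h+s}\Big]. \tag{S15}
$$

There are three cases.

1. If $\theta\le1$ or $h=\infty$, then $s_*\asymp1$ and $\Gamma\asymp1$.
2. If $\theta>1$ and $h\le\theta^{-3/4}$, then $s_*\asymp\theta^{-3/4}$ and $\Gamma\asymp\theta^{5/4}$.
3. If $\theta>1$ and $\theta^{-3/4}<h<\infty$, then $s_*<2h$. The second term of Eq. (S15) peaks at $s=2h$, with a value of order $\theta h^{-1/3}$. The equation for $s_*$ gives $1\le s_*^{4/3}+\theta s_*^{7/3}/h$. Therefore
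$$
1\le s_*^{-1/3}\le C\max\{1,(\theta/h)^{1/7}\}\le C(1+\theta h^{-1/3}),
$$
and $\Gamma\asymp1+\theta h^{-1/3}$.

Each case agrees with Eq. (8). ∎

## III. Gaussian Evaluation for Cs-Yb

This section is a variational approximation and is not used in the proofs. Take

$$
\rho=P\exp\Big(-\sum_ib_ix_i^2\Big),\qquad P=\pi^{-3/2}\sqrt{b_1b_2b_3},\qquad s=2^{-3/2}P .
$$

With $A=P/h$ and the Fermi functions $f_\nu(A)=-{\rm Li}_\nu(-A)$, Eq. (5) becomes

$$
F_h=\frac\kappa4\sum_ib_i+\sum_i\frac{\Omega_i^2}{4b_i},\qquad \kappa=1+\theta\Big[1-\frac{f_{5/2}(A)}{A}\Big].
$$

Define $\kappa'=A\,d\kappa/dA=\theta(f_{5/2}-f_{3/2})/A$. Stationarity of $F_h-\gamma s/2$ requires

$$
\kappa b_i-\frac{\Omega_i^2}{b_i}=\gamma s-\frac{\kappa'}2\sum_jb_j\equiv2z\sqrt\kappa .
$$

The solution is $b_i=\beta_i/\sqrt\kappa$, with $\beta_i=z+\sqrt{z^2+\Omega_i^2}$. This gives

$$
\gamma(z)=(2\pi)^{3/2}\kappa^{5/4}\,\frac{2z+(\kappa'/2\kappa)\sum_i\beta_i}{\sqrt{\beta_1\beta_2\beta_3}},\qquad A=\frac{\sqrt{\beta_1\beta_2\beta_3}}{\pi^{3/2}\kappa^{3/4}h}. \tag{S16}
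$$

The Gaussian estimate of $\Gamma$ is the maximum of $\gamma(z)$.

In Ref. [2] the trap frequencies are $(40,70,260)$ Hz for Cs and $(10,120,80)$ Hz for Yb, with the horizontal axes rotated by $20^\circ$. For $\omega=2\pi\times100$ Hz we have $\ell=0.872\,\mu$m, $\ell/4\pi N_1=0.3279\,a_0$ and $r=0.825$. Diagonalizing $W$ gives $\Omega_i=(0.451,1.418,2.730)$.

The Thomas-Fermi formula for the $4.67\times10^4$ excess Yb atoms gives a chemical potential of $2\pi\hbar\times596$ Hz. Hence $n_0=147\,\mu{\rm m}^{-3}$ and $h=0.0295$. Equation (S16) then gives:

| $z$ | $A$ | $\kappa$ | $\kappa'$ | $\gamma$ |
|---|---|---|---|---|
| 1.1 | 24.4 | 1.405 | 0.099 | 11.76 |
| 1.2 | 26.4 | 1.413 | 0.097 | 11.78 |
| 1.3 | 28.5 | 1.421 | 0.095 | 11.77 |

Thus $a_*-a_c\approx3.86\,a_0$. The end points $h=\infty$ and $h=0$ give $2.20\,a_0$ and $4.05\,a_0$. As a check, setting $\theta=0$ and using the bare Cs frequencies gives $2.48\,a_0$, the single-species Gaussian value of Ref. [2].

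Finally, $\varepsilon_0=2.94$, so Eq. (6) gives $\gamma_c\ge3.89$ and $a_*-a_c\ge1.27\,a_0$. This is the rigorous bound quoted in the main text.
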